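\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\def\R{\mathbb R}
\def\Rd{{\mathbb R}^N}
\def\Sd{{\mathcal S'}(\Rd)}
\def\X{{\mathcal X}}
\def\eps{\varepsilon}
\newtheorem{To}{Theorem}[section]
\newtheorem{prop}[To]{Proposition}
\newtheorem{lem}[To]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[To]{Remark}
\newtheorem{rems}[To]{Remarks}
\numberwithin{equation}{section}

\title[Nonlinear heat equation with arbitrary initial values]{The nonlinear heat equation with arbitrarily singular initial values and sharp well-posedness results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every tempered distribution is the initial value of infinitely many global classical solutions of $u_t=\Delta u+a|u|^\alpha u$ on $\Rd$, for all $N\ge1$, $\alpha>0$ and $a=\pm1$. This removes every hypothesis from the existence statement of Tayachi and Weissler on highly singular initial values. The solutions can be kept below any regular bound $\rho(t)$ with $\int_0^1\rho^{\alpha+1}=\infty$, and this condition is sharp. For $a=1$ and $\alpha\ge2/N$, every initial value in $L^1$ has solutions in $C([0,T];L^1)$, while the analogous statement in $L^q$ is false if $\alpha+2\le q<N\alpha/2$. Finally, for each finite symmetry group we find the exact subcritical range of well-posedness among solutions bounded by a multiple of $(\sqrt t+|x|)^{-\sigma}$.
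\end{abstract}

\maketitle

\section{Introduction}

We consider the semilinear heat equation
\begin{equation}\label{NLH}
u_t=\Delta u+a|u|^\alpha u,\qquad t>0,\ x\in\Rd,
\end{equation}
with $u$ real-valued, $a=\pm1$ and $\alpha>0$, and we ask how singular its initial value can be. We write $p=\alpha+1$ and $F(u)=|u|^\alpha u$.

The starting point is the paper \cite{TW} of Tayachi and Weissler, whose model initial value is
\begin{equation}\label{model}
u_0=K(-1)^m\partial_1\cdots\partial_m\big(|\cdot|^{-\gamma}\big).
\end{equation}
We keep their definition: a \emph{solution on $(0,T]$ with initial value $u_0$} is a classical solution $u\in C((0,T];C_0(\Rd))$ of \eqref{NLH} such that $u(t)\to u_0$ in $\Sd$ as $t\to0$. The corresponding integral equation is
\begin{equation}\label{int}
u(t)=e^{t\Delta}u_0+a\int_0^te^{(t-\tau)\Delta}F(u(\tau))\,d\tau,
\end{equation}
where $e^{t\Delta}f=G_t\star f$ and $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$.

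The main result of \cite{TW} (Theorems 1.2 and 1.5 there) gives a local solution when
\begin{equation}\label{TWrange}
1\le m\le N,\qquad 0<\gamma<N,\qquad \alpha<2/(\gamma+m),
\end{equation}
and $u_0$ is anti-symmetric in $x_1,\dots,x_m$ and dominated by \eqref{model} on the sector $\{x_1,\dots,x_m>0\}$. The datum $\partial_1\cdots\partial_m\delta$ is treated in \cite{TW-I}. In \cite[Remark 1.4]{TW} existence is predicted in all Sobolev spaces $H^{s,r}$ that are subcritical for the scaling. Our first result is that no restriction at all is needed.

For $s<-2/p$, $1<r<\infty$ and $\ell\ge0$, let $Z=Z^{s,r}_\ell$ be the Banach space with norm
$$\|f\|_Z=\big\|(1+|x|)^{-\ell}(1-\Delta)^{s/2}f\big\|_{L^r}.$$
Thus $Z^{s,r}_0=H^{s,r}(\Rd)$. Each tempered distribution lies in one of these spaces, being a derivative of a continuous function of polynomial growth.

\begin{To}[arbitrary initial values]\label{thA}
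Let $N\ge1$, $\alpha>0$ and $a=\pm1$. Every $u_0\in\Sd$ is the initial value of infinitely many solutions of \eqref{NLH} on $(0,\infty)$. If $u_0\in Z$, they can be chosen so that
$$u\in C([0,\infty);Z),\qquad F(u)\in L^1_{\rm loc}([0,\infty);Z),$$
and \eqref{int} holds. If $u_0$ is anti-symmetric in $x_1,\dots,x_m$, they can also be chosen anti-symmetric.
\end{To}

\begin{rems}
(i) If $u_0\in H^{s,r}$, as is the case for all the data of \cite{TW,TW-I}, the integral in \eqref{int} converges absolutely in $C_0(\Rd)$, as it does in \cite{TW}.

(ii) Earlier extensions concern special classes of data. The condition on $\alpha$ in \eqref{TWrange} is removed for $a=-1$ in \cite{MTW2}. For $a=1$, sign-changing solutions with a singularity $\mu|x|^{-2/\alpha}$ are constructed in \cite{CDNW1,CDNW2}. Small data in a capacitary space are treated in \cite{DP} for $\alpha>2/N$. The authors of \cite{CDNW2} point out that no initial value was known to have no solution when sign changes are allowed. For convergence in $\Sd$, there is none.

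(iii) Theorem \ref{thA} is an existence theorem and not a well-posedness theorem. Its solutions oscillate near $t=0$ and in general change sign. This is why it is compatible with Fujita's theorem and with the nonexistence result \cite[Proposition 2.8]{TW}. Nor can the mode of convergence be improved for all data: if $a=-1$ and $\alpha\ge2/N$, no solution tends to $\delta$ in the sense of measures \cite{BF}.
\end{rems}

The next result determines how small these solutions can be.

\begin{To}[optimal size]\label{thB}
Let $\rho:(0,1]\to(0,\infty)$ be nonincreasing, with $\rho(t/2)\le K\rho(t)$ for some $K$.
\begin{itemize}
\item[(i)] If $\int_0^1\rho^p=\infty$, the solutions in Theorem \ref{thA} can be chosen with $\|u(t)\|_\infty\le\rho(t)$ on $(0,1]$.
\item[(ii)] If $\int_0^1\rho^p<\infty$, each $u_0$ has at most one solution on $(0,1]$ obeying this bound, and it has none unless $\int_0^1\|e^{t\Delta}u_0\|_\infty^p\,dt<\infty$.
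\end{itemize}
\end{To}

For instance, every tempered distribution has solutions with $\|u(t)\|_\infty\le(t\log(e/t))^{-1/p}$. Part (ii) is elementary, and is included to show that (i) is sharp.

When $u_0$ is a function, one would like it to be attained in norm.

\begin{To}[initial values in Lebesgue spaces]\label{thC}
Let $a=1$.
\begin{itemize}
\item[(i)] Let $\alpha\ge2/N$ and $T>0$. Every $u_0\in L^1(\Rd)$ is the initial value of infinitely many solutions $u\in C([0,T];L^1)$ which satisfy $F(u)\in L^1((0,T)\times\Rd)$ and \eqref{int}.
\item[(ii)] Let $\alpha+2\le q<N\alpha/2$. There is $u_0\in L^q(\Rd)$ which has no solution in $C([0,T];L^q)$, of any sign, for any $T>0$.
\end{itemize}
\end{To}

\begin{rem}
Brezis and Cazenave \cite{BC} asked, in a bounded domain, whether some $u_0\in L^q$ has no local solution when $q<N\alpha/2$ or $q=N\alpha/2=1$. Nonnegative solutions can fail to exist \cite{W80,CZ,LRSV}, but positivity need not be preserved; see \cite{HW} and, for $\alpha=2/N$, the recent paper \cite{To}. On $\Rd$, Theorem \ref{thC} answers the question in the negative for $q=1$ and in the affirmative for $q\ge\alpha+2$. We do not settle the range $1<q<\alpha+2$.
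\end{rem}

We return to the setting of \cite{TW}, where solutions are unique, and find its exact limit. Put $\omega_t(x)=\sqrt t+|x|$ and, for $\sigma>0$,
$$\X_\sigma=\Big\{u_0\in\Sd;\ \|u_0\|_{\X_\sigma}:=\sup_{t>0}\|\omega_t^\sigma e^{t\Delta}u_0\|_\infty<\infty\Big\}.$$
This space contains every homogeneous distribution of degree $-\sigma$ that is locally bounded away from $0$. A solution is \emph{tame} if $|u(t)|\le M\omega_t^{-\sigma}$ for some $M$.

Let $\Gamma\subset O(N)$ be a finite group and $\chi:\Gamma\to\{\pm1\}$ a homomorphism. We call $f$ \emph{symmetric} if $f\circ R=\chi(R)f$ for all $R\in\Gamma$, and we let $d$ be the least degree of a nonzero symmetric polynomial. The trivial group has $d=0$. Anti-symmetry in $x_1,\dots,x_m$ has $d=m$. For $N\ge2$, the dihedral groups with $\chi=\det$ give every $d\ge1$.

\begin{To}[the range of well-posedness]\label{thD}
Let $a=\pm1$ and $0<\sigma<2/\alpha$.
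\begin{itemize}
\item[(i)] If $\sigma p<N+d+2$, every symmetric $u_0$ with $\|u_0\|_{\X_\sigma}\le K$ has a unique symmetric tame solution on $(0,T]$, where $T=cK^{-(\frac1\alpha-\frac\sigma2)^{-1}}$. This solution satisfies \eqref{int} and is a Lipschitz function of $u_0$.
\item[(ii)] If $\sigma p\ge N+d+2$, there is a symmetric $u_0\in\X_\sigma$ no nonzero multiple of which has a tame solution, symmetric or not, on any interval.
\end{itemize}
\end{To}

\begin{rems}
(i) The data of \cite{TW} lie in $\X_{\gamma+m}$, by \cite[Lemma 2.6]{MTW}, and \eqref{TWrange} implies $(\gamma+m)p<N+m+2$. So part (i) recovers the solutions of \cite{TW}. It replaces the condition $\gamma<N$ by $\gamma<N+2-\alpha(\gamma+m)$, which by part (ii) is optimal for the class $\X_{\gamma+m}$. It also allows data of arbitrarily high order in any fixed dimension $N\ge2$. For $d=0$, results of type (i) are known; see \cite{Ri,Gh}.

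(ii) For $\alpha<2/(N+2)$, the datum $\partial_1\partial_2\delta$ has a tame solution, whereas $\partial_1^2\delta$ has none (Remark \ref{remdelta}).
\end{rems}

We now comment on the proofs. Theorems \ref{thA}, \ref{thB}(i) and \ref{thC}(i) rest on one principle. Given a regular solution, we move its initial value towards $u_0$ and add a small-scale perturbation. Through the nonlinearity, the perturbation undoes the move in a very short time, so the solution hardly changes at later times. We then iterate. The perturbation is a sum of fast oscillations in Section \ref{secA}, and a cloud of concentrated Gaussians in Section \ref{secC}.

The transfer from high to low frequencies by a two-mode profile, and its summation over many scales, were used by Chevyrev, Oh and Wang \cite{COW} to prove norm inflation for $\alpha=2$. Iterating such a transfer to obtain nonuniqueness goes back at least to Christ \cite{Ch}, and was done for smooth Navier--Stokes flows by Coiculescu and Palasek \cite{CP}. The closest analogues we know of Theorems \ref{thA} and \ref{thB} also concern the Navier--Stokes equations: see Cheskidov and Hou \cite{CH} for distributional data, and Chen, Liu and Yin \cite{CLY} for uniqueness thresholds. None of these results is used below. Theorem \ref{thC}(ii) relies on the weighted energy of Giga and Kohn \cite{GK}. Theorem \ref{thD} replaces the comparison arguments of \cite{TW} by the cancellation of moments.

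Section \ref{secD} contains the proof of Theorem \ref{thD}. Theorems \ref{thA} and \ref{thB} are proved in Section \ref{secA}, and Theorem \ref{thC} in Section \ref{secC}. We often use the inequalities
\begin{equation}\label{F}
|F(b)-F(c)|\le p\max(|b|,|c|)^\alpha|b-c|,\qquad
|F(b+c)-F(b)-F(c)|\le C(|b|^\alpha|c|+|b||c|^\alpha).
\end{equation}

\section{Well-posedness in symmetry classes}\label{secD}

We begin with a linear estimate.

\begin{lem}\label{heat}
Let $\eta>0$, let $d\ge0$ be an integer, let $0<\tau<t$, and suppose $|f|\le\omega_\tau^{-\eta}$. Then $|e^{(t-\tau)\Delta}f|\le C(1+I)\,\omega_t^{-\eta}$, where $C=C(N,\eta,d)$ and
$$I=\sum_{|\nu|<d}t^{\frac{\eta-N-|\nu|}2}\Big|\int_{|y|<\sqrt t}y^\nu f\,dy\Big|+t^{\frac{\eta-N-d}2}\int_{|y|<\sqrt t}|y|^d|f|\,dy.$$
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Since $\omega_1(x)\le\omega_1(y)\omega_1(x-y)$, we have $e^{(1-\tau)\Delta}\omega_1^{-\eta}\le C\omega_1^{-\eta}$. This settles the case $\tau\ge1/2$, and it controls the part of $f$ in $\{|y|\ge1\}$ for all $\tau$. For $\tau<1/2$ and $|y|<1$, expand $G_{1-\tau}(x-y)$ in powers of $y$ with a remainder of order $d$. All the derivatives of $G_{1-\tau}$ that occur are bounded by $C\omega_1(x)^{-\eta}$.
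\end{proof}

Suppose in addition that $N+k<\eta<N+k+1$ for an integer $k\ge0$, and that the moments of $f$ of order $\le k$ vanish. Take $d=k+1$. Each moment over the ball is minus the moment over its complement, so $I\le C$ and
\begin{equation}\label{mom}
|e^{(t-\tau)\Delta}f|\le C\omega_t^{-\eta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thD}(i)]
Write $\varphi^\chi=|\Gamma|^{-1}\sum_R\chi(R)\,\varphi\circ R$. This is zero when $\varphi$ is a polynomial of degree $<d$. Hence a symmetric function has vanishing moments of order $<d$ on every ball centered at $0$.

Let $\eta=\sigma p$, and let $f(\tau)$ be symmetric with $|f(\tau)|\le\omega_\tau^{-\eta}$. Since $\eta<N+d+2$,
$$\int_0^t\int_{|y|<\sqrt t}|y|^d\omega_\tau^{-\eta}\,dy\,d\tau=Ct^{(N+d+2-\eta)/2}.$$
By Lemma \ref{heat}, the integral $B(t)=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau$ converges absolutely in $C_0(\Rd)$, and
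\begin{equation}\label{duh}
|B(t)|\le Ct\,\omega_t^{-\sigma p}\le Ct^{1-\alpha\sigma/2}\omega_t^{-\sigma}.
\end{equation}
Consider the symmetric $u\in C((0,T];C_0(\Rd))$ with $\sup_t\|\omega_t^\sigma u(t)\|_\infty\le2K$. By \eqref{F} and \eqref{duh}, the right-hand side of \eqref{int} maps this ball into itself with Lipschitz constant $1/2$, provided $K^\alpha T^{1-\alpha\sigma/2}$ is small. This gives a solution of \eqref{int} and its Lipschitz dependence on $u_0$.

For $\varphi\in\mathcal S(\Rd)$ we have $\varphi^\chi=O(|x|^d)$ at the origin. Therefore
$$|\langle B(t),\varphi\rangle|=|\langle B(t),\varphi^\chi\rangle|\le Ct\int\omega_t^{-\eta}|\varphi^\chi|\,dx\to0\quad\text{as }t\to0,$$
again because $\eta<N+d+2$. So $u(t)\to u_0$ in $\Sd$.

Any symmetric tame solution satisfies \eqref{int}, as one sees by writing Duhamel's formula from time $t_0$ and letting $t_0\to0$. Two such solutions agree for small $t$ by \eqref{duh}, and afterwards by uniqueness in $C_0(\Rd)$.
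\end{proof}

The next proposition gives the obstruction beyond the threshold.

\begin{prop}\label{obstr}
Let $\alpha\sigma<2$ and $u_0\in\X_\sigma$. Suppose that $r_j^\sigma u_0(r_j\,\cdot)\to z$ in $\Sd$ for some sequence $r_j\to0$. Let $P$ be a homogeneous harmonic polynomial of degree $n\le\sigma p-N-2$. If $u_0$ has a tame solution, then
$$\int P\,F(e^{t\Delta}z)\,dx=0\quad\text{for all }t>0.$$
\end{prop}

\begin{proof}
Let $u$ be a tame solution. Put $u_j(t,x)=r_j^\sigma u(r_j^2t,r_jx)$ and $w_j(t)=u_j(t)-e^{t\Delta}[r_j^\sigma u_0(r_j\,\cdot)]$. Then
$$|u_j|+|w_j|\le M\omega_t^{-\sigma},\qquad (\partial_t-\Delta)w_j=ar_j^{2-\alpha\sigma}F(u_j),$$
and $w_j(t)\to0$ in $\Sd$ as $t\to0$. By interior estimates, a subsequence of $w_j$ converges locally uniformly in $\{t>0\}$ to a solution $w$ of the heat equation with $|w|\le M\omega_t^{-\sigma}$.

We claim that $w=0$. The hypotheses force $\sigma>N$. Let $k$ be the least integer $\ge\sigma-N$, and fix $t_0>0$. Let $\varphi\in\mathcal S(\Rd)$ be such that $e^{t_0\Delta}\varphi$ vanishes to order $k$ at the origin, that is, $\langle\partial^\nu G_{t_0},\varphi\rangle=0$ for $|\nu|<k$. Then $\psi(\tau)=e^{(t_0-\tau)\Delta}\varphi$ is rapidly decreasing in $x$, and Taylor's formula at $(\tau,x)=(0,0)$ gives $|\psi(\tau)|\le C\omega_\tau^k$. Since $\sigma p-k<N+2$,
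$$|\langle w_j(t_0),\varphi\rangle|\le Cr_j^{2-\alpha\sigma}\int_0^{t_0}\!\!\int\omega_\tau^{-\sigma p}|\psi|\,dx\,d\tau\to0.$$
Hence $w(t_0)=\sum_{|\nu|<k}c_\nu\partial^\nu G_{t_0}$, and the same formula, with the same coefficients, holds for $t\ge t_0$. If $l$ is the least order of a nonzero coefficient, then $\|w(t)\|_\infty\ge ct^{-(N+l)/2}$ for large $t$. This is impossible because $N+l<\sigma$. So $w=0$, and $u_j\to e^{t\Delta}z$ pointwise.

Take $\phi\in C_c^\infty(\Rd)$ equal to $1$ near $0$. The function $\mu(t)=\int P\phi\,u(t)\,dx$ has a finite limit as $t\to0$. Since $\Delta(P\phi)$ vanishes near $0$, we have $\mu'(t)=a\int P\phi F(u)\,dx+O(1)$. Thus, for $0<t_1<t_2$,
$$\mu(r_j^2t_2)-\mu(r_j^2t_1)=O(r_j^2)+ar_j^{N+n+2-\sigma p}\int_{t_1}^{t_2}\!\!\int P(x)\phi(r_jx)F(u_j)\,dx\,dt.$$
The left-hand side tends to $0$, and $N+n+2-\sigma p\le0$. By dominated convergence, $\int_{t_1}^{t_2}\int PF(e^{t\Delta}z)=0$. As $t_1,t_2$ are arbitrary, the result follows.
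\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(ii)]
Let $P\ne0$ be a symmetric polynomial of degree $d$. By the minimality of $d$, it is homogeneous and harmonic. Fix an integer $k>\sigma-N$.

There is $g_0\in C_c^\infty(\Rd)$ with vanishing moments of order $\le k$ and $\int F(g_0)\ne0$. Indeed, take $0\le b\in C_c^\infty$ with $b\ne0$, and $\beta_\nu\in C_c^\infty$ with $\int x^{\nu'}\beta_\nu=\delta_{\nu\nu'}$ for $|\nu|,|\nu'|\le k$. Then
$$g_0=b-\sum_{|\nu|\le k}\Big(\int y^\nu b\,dy\Big)\eps^{N+|\nu|}\beta_\nu(\eps\,\cdot)$$
has vanishing moments, and it tends to $b$ in $L^p$ as $\eps\to0$. Fix a small $\eps$.

Choose $x_0$ with trivial stabilizer and $P(x_0)\ne0$. Put $g(x)=\sum_R\chi(R)g_0((Rx-x_0)/\delta)$, which is symmetric. For small $\delta$ the terms have disjoint supports and $\int PF(g)\ne0$. Hence $\int PF(e^{t\Delta}g)\ne0$ for small $t$.

Now let $r_j=2^{-j^2}$ and $u_0=\sum_{j\ge1}r_j^{-\sigma}g(\cdot/r_j)$. The bound
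$$|\langle r^{-\sigma}g(\cdot/r),\varphi\rangle|\le C_\varphi\min(r^{N+k+1-\sigma},r^{-\sigma})$$
shows that the series converges in $\Sd$ and that $r_j^\sigma u_0(r_j\,\cdot)\to g$. By \eqref{mom}, with $\eta=N+k+\frac12$,
$$|e^{t\Delta}u_0|\le C\sum_jr_j^{-\sigma}(1+\omega_t/r_j)^{-\eta}\le C\omega_t^{-\sigma}.$$
So $u_0\in\X_\sigma$, and Proposition \ref{obstr} applies to each of its nonzero multiples.
\end{proof}

\begin{rem}\label{remdelta}
Let $u_0=z=\partial_1^2\delta$, $\sigma=N+2$ and $P=1$. To apply Proposition \ref{obstr}, it suffices to check that $\int_0^\infty F(\zeta')\,dx\ne0$ for $\zeta(x)=xe^{-x^2/4}$. Since $\zeta''+\frac x2\zeta'+\zeta=0$, the quantity $\zeta'^2+\zeta^2$ is strictly decreasing on $(0,\infty)$. The function $\zeta$ rises from $0$ and then falls back to $0$, so at each level $|\zeta'|$ is larger on the way up. Hence $\int F(\zeta')\,dx=\int|\zeta'|^\alpha d\zeta>0$.
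\end{rem}

\section{Existence for arbitrary initial values}\label{secA}

Fix the space $Z$, an integer $k\ge0$, and $\eta\in(N+k,N+k+1)$ with $\alpha\eta>2$. Let
$$Y=\{f;\ \omega_1^\eta f\in C_0(\Rd)\},\qquad \|f\|_Y=\|\omega_1^\eta f\|_\infty.$$
Then $Y\subset L^r\subset H^{s,r}\subset Z$, and $C_c^\infty(\Rd)$ is dense in $Z$. The heat semigroup is strongly continuous on $Y$ and on $Z$, and $\|\partial_1e^{t\Delta}f\|_Y\le Ct^{-1/2}\|f\|_Y$ for bounded $t$. Since $F$ is Lipschitz on bounded subsets of $Y$, equation \eqref{NLH} is locally well-posed in $Y$.

Let $\rho$ be as in Theorem \ref{thB}(i), extended by $\rho(1)$ for $t>1$. Note that $\rho(0+)=\infty$. A bar denotes the mean value of a periodic function of $y\in\R$. We first construct the oscillations.

\begin{lem}\label{profile}
There are $C_*=C_*(\alpha)$, integers $n_J\to\infty$, and finite sums
$$W_J(t,y)=\sum_{n\in\{n_J,2n_J,\dots\}}\beta_{J,n}e^{-n^2t}\cos ny$$
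such that $\mu_J(t)=\overline{F(W_J(t))}$ and $M_J(t)=\sum_n|\beta_{J,n}|e^{-n^2t/2}$ satisfy the following.
\begin{itemize}
\item[(a)] $\int_0^\infty\mu_J\,dt=1$ and $\int_0^\infty|\mu_J|\,dt\le\int_0^\infty M_J^p\,dt\le C_*$.
\item[(b)] $\sup_{t>0}M_J(t)/\rho(t)\to0$ as $J\to\infty$.
\item[(c)] $\sum_n|\beta_{J,n}|\,n^s\to0$ as $J\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V(t,y)=e^{-t}\cos y+\eps e^{-4t}\cos2y$ and $\kappa=\int_0^\infty\overline{F(V)}\,dt$. At $\eps=0$ we have $\kappa=0$ and
$$\frac{d\kappa}{d\eps}=\frac p{\alpha+4}\,\overline{|\cos y|^\alpha\cos2y}=\frac{p\,\alpha}{(\alpha+4)(\alpha+2)}\,\overline{|\cos y|^\alpha}>0.$$
Fix $\eps\in(0,1)$ with $\kappa>0$. For an integer $\Lambda\ge3$, put
$$V_i=\Lambda^{2i/p}V(\Lambda^{2i}t,\Lambda^iy),\qquad E_i(t)=2\Lambda^{2i/p}e^{-\Lambda^{2i}t/2},\qquad I_i=[\Lambda^{-2i-1},\Lambda^{-2i+1}).$$
Then $|V_i|\le E_i$, and the intervals $I_i$, $i\in\mathbb Z$, partition $(0,\infty)$. Moreover $\|E_i\|_{L^p(I_j)}=\gamma_{i-j}$, where $\gamma_l=\|E_0\|_{L^p(\Lambda^{2l-1},\Lambda^{2l+1})}$. We have $\gamma_l\le2\Lambda^{(2l+1)/p}$ and $\gamma_l\le C\exp(-\Lambda^{2l-1}/2)$. So $\delta=\sum_{l\ne0}\gamma_l\to0$ as $\Lambda\to\infty$.

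Let $c=(c_i)_{i\ge1}$ be nonnegative and finitely supported. Young's inequality for sequences gives
$$\Big\|\sum c_iE_i1_{I_i^c}\Big\|_{L^p(0,\infty)}\le\delta\|c\|_{\ell^p},\qquad \Big\|\sum c_iE_i\Big\|_{L^p(0,\infty)}\le(\|E_0\|_{L^p}+\delta)\|c\|_{\ell^p}.$$
Compare $W=\sum c_iV_i$ with $\sum c_iV_i1_{I_i}(t)$. By \eqref{F} and H\"older's inequality,
\begin{equation}\label{gain}
\int_0^\infty\overline{F(W)}\,dt\ge\Big(\int_{1/\Lambda}^{\Lambda}\overline{F(V)}\,dt-p\,\delta\,(\|E_0\|_{L^p}+\delta)^\alpha\Big)\|c\|_{\ell^p}^p\ge\frac\kappa2\|c\|_{\ell^p}^p,
\end{equation}
once $\Lambda=\Lambda(\alpha)$ is fixed large enough.

Put $\rho_i=\rho(\Lambda^{-2i})$, $b_0=\rho_0$, and $b_i=\rho_i-\rho_{i-1}\ge0$ for $i\ge1$. Since $\rho$ is monotone, $\sum\rho_i^p\Lambda^{-2i}=\infty$. The sequence $\rho_i\Lambda^{-2i/p}$ is the convolution of $b_i\Lambda^{-2i/p}$ with a summable geometric sequence. Therefore $\sum b_i^p\Lambda^{-2i}=\infty$ as well.

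Given $J\ge1$, choose $J'$ with $\sum_{i=J}^{J'}b_i^p\Lambda^{-2i}\ge J$. Let $n_J=\Lambda^J$ and
$$W_J=\sum_{i=J}^{J'}c_iV_i,\qquad c_i=\eps_Jb_i\Lambda^{-2i/p}.$$
By \eqref{gain} and homogeneity, we can choose $\eps_J>0$ so that $\int_0^\infty\mu_J=1$. Then $\|c\|_{\ell^p}^p\le2/\kappa$, so $\eps_J\to0$. Since $M_J\le\sum c_iE_i$, we obtain (a). The sum in (c) is at most $C\sum_{i\ge J}\Lambda^{i(s+2/p)}$, which tends to $0$.

For (b) it is enough to consider $t\le1$, say $\Lambda^{-2j-2}<t\le\Lambda^{-2j}$. The doubling condition gives $b_i\le\rho_i\le K_1^{i-j}\rho_j$ for $i>j$, with a constant $K_1$. Hence
$$M_J(t)\le2\eps_J\sum_ib_ie^{-\Lambda^{2i}t/2}\le2\eps_J\rho_j\Big(1+\sum_{l\ge1}K_1^le^{-\Lambda^{2l-2}/2}\Big)\le C\eps_J\rho(t).\qedhere$$
\end{proof}

By (b) and the inequality $M_J(t)\le e^{-(t-t_0)/2}M_J(t_0)$, and then by (a) and H\"older's inequality,
\begin{equation}\label{conc}
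\int_{t_0}^\infty M_J^p\,dt\to0\quad(t_0>0),\qquad\int_0^T(M_J+M_J^\alpha)\,dt\to0\quad(T<\infty).
\end{equation}

To obtain global solutions we need a parameter $\theta$ ranging over a compact metric space $\Theta$. A \emph{regular family} is a function $v\in C(\Theta\times[0,T];Y)$ such that each $v_\theta$ solves \eqref{NLH}. An \emph{amplitude} is a continuous map $A$ from $\Theta$ to the real-valued Schwartz functions, such that the $\widehat{A_\theta}$ are supported in a fixed ball. All the estimates below are uniform in $\theta$, which we usually omit. We regard $W_J$ as a function of $(t,x_1)$.

\begin{prop}\label{step}
Let $v$ be a regular family on $[0,T]$ and let $A$ be an amplitude. For large $J$, the solutions $u_J$ with initial values
$$u_J(0)=v(0)-aF(A)+AW_J(0)$$
form a regular family on $[0,T]$. As $J\to\infty$,
\begin{gather}
\|AW_J(0)\|_Z\to0,\qquad\sup_{0<t\le T}\|u_J(t)-v(t)\|_Y/\rho(t)\to0,\label{s1}\\
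\int_0^T\|F(u_J)-F(v)\|_Z\,dt\le C_*\|F(A)\|_Z+o(1).\label{s2}
\end{gather}
\end{prop}

\begin{proof}
Constants may depend on $v$, $A$ and $T$, but not on $J$.

\emph{Step 1: the linear evolution.} Let $e_1=(1,0,\dots,0)$. On a fixed ball in $\xi$, and for large $n$, the function $(1+|\xi+ne_1|^2)^{s/2}$ and each of its derivatives are $O(n^s)$. Hence $\|A\cos nx_1\|_{H^{s,r}}\le Cn^s$, and Lemma \ref{profile}(c) gives the first limit in \eqref{s1}.

Likewise, $e^{-t|\xi+ne_1|^2}-e^{-tn^2}$ and each of its $\xi$-derivatives are $O(n^{-1}e^{-tn^2/2})$, uniformly in $t\ge0$. So $z(t)=e^{t\Delta}(AW_J(0))$ satisfies
\begin{equation}\label{z}
\|z(t)-AW_J(t)\|_Y\le Cn_J^{-1}M_J(t),\qquad\|z(t)\|_Y\le CM_J(t).
\end{equation}

\emph{Step 2: the self-interaction.} Since $F(AW_J)=F(A)F(W_J)$, it follows from \eqref{F} and \eqref{z} that
\begin{equation}\label{Fz}
F(z)=\mu_JF(A)+O+R_1,\qquad\int_0^T\|R_1\|_Y\,dt\le Cn_J^{-1},
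\end{equation}
where $O=F(A)(F(W_J)-\mu_J)$. The function $F(W_J)-\mu_J$ has period $2\pi/n_J$ and mean zero. It therefore equals $\partial_1H$ with $|H|\le Cn_J^{-1}M_J^p$. Thus $O=\partial_1(F(A)H)-H\partial_1F(A)$, and $\partial_1F(A)\in Y$. Consequently, for $0<t\le T$,
$$\|O(\tau)\|_Y\le CM_J(\tau)^p,\qquad t^{1/2}\|e^{t\Delta}O(\tau)\|_Y+\|O(\tau)\|_{H^{-1,r}}\le Cn_J^{-1}M_J(\tau)^p.$$
Interpolation between $L^r$ and $H^{-1,r}$ gives
\begin{equation}\label{O}
\int_0^T\|O\|_Z\,dt\le Cn_J^{-\min(1,-s)}.
\end{equation}

Define
$$y(t)=-ae^{t\Delta}F(A)+a\int_0^te^{(t-\tau)\Delta}F(z(\tau))\,d\tau.$$
By \eqref{z} and Lemma \ref{profile}(a), $\|y(t)\|_Y\le C$ on $[0,T]$. We claim that $y\to0$ in $C([t_0,T];Y)$ for every $t_0>0$. Insert \eqref{Fz}. By Lemma \ref{profile}(a) and \eqref{conc}, $\mu_J$ is an approximate identity at $\tau=0$. So the contribution of $\mu_JF(A)$ tends to $ae^{t\Delta}F(A)$, and cancels the first term. Splitting the integral at $\tau=t_0/2$, we see that the contribution of $O$ is at most $Cn_J^{-1}t_0^{-1/2}+C\int_{t_0/2}^\infty M_J^p$, which tends to $0$. So does that of $R_1$. This proves the claim. In particular, $\int_0^T\|y\|_Y\,dt\to0$.

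\emph{Step 3: the remainder.} Write $u_J=v+z+y+w$. Then
$$w(t)=a\int_0^te^{(t-\tau)\Delta}R_2\,d\tau,\qquad R_2=F(u_J)-F(v)-F(z).$$
As long as $\|w\|_Y\le1$, the function $b=v+y+w$ is bounded in $Y$. Applying \eqref{F} to $F(b+z)-F(b)-F(z)$ and to $F(b)-F(v)$, we get
$$\|R_2\|_Y\le C\big(M_J+M_J^\alpha+\|y\|_Y+\|w\|_Y\big).$$
By \eqref{conc}, Step 2 and Gronwall's lemma, $u_J$ exists on $[0,T]$ for large $J$, and
$$\sup_{[0,T]}\|w\|_Y+\int_0^T\|R_2\|_Y\,dt\to0.$$
Continuity in $\theta$ follows from well-posedness in $Y$.

Each of $z$, $y$, $w$ is $o(\rho)$ in $Y$, uniformly on $(0,T]$. For $z$ this is Lemma \ref{profile}(b), and for $y$ we use Step 2 and $\rho(0+)=\infty$. This proves \eqref{s1}. Finally, \eqref{s2} follows from \eqref{O} and the identity $F(u_J)-F(v)=\mu_JF(A)+O+R_1+R_2$.
\end{proof}

Iterating, we find that the solutions with any one initial value approximate all regular solutions.

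\begin{To}\label{approx}
Let $u_0\in Z$, $\eps>0$, and let $v$ be a regular family on $[0,T]$. There is $u\in C(\Theta\times(0,T];Y)$ such that each $u_\theta$ is a solution with initial value $u_0$ and satisfies \eqref{int}, with
$$u_\theta\in C([0,T];Z),\qquad F(u_\theta)\in L^1(0,T;Z),\qquad\|u_\theta(t)-v_\theta(t)\|_Y\le\eps\rho(t).$$
\end{To}

\begin{proof}
We first note that any continuous $h:\Theta\to Z$ is a uniform limit of maps $aF(A)$, with $A$ an amplitude. By a partition of unity, we may assume $h_\theta=\sum\lambda_i(\theta)\phi_i$, a finite sum with $\lambda_i$ continuous and $\phi_i\in C_c^\infty$. Then $B_\theta=F^{-1}(ah_\theta)$ is jointly continuous and supported in a fixed ball. Let $\zeta$ be a radial Schwartz function with integral $1$ and compactly supported Fourier transform. The amplitudes $A_\theta=\delta^{-N}\zeta(\cdot/\delta)\star B_\theta$ tend to $B_\theta$ in $Y$, uniformly in $\theta$, as $\delta\to0$. This proves the assertion.

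Put $v^0=v$. Given a regular family $v^j$, choose an amplitude $A^j$ with
$$\|v^j(0)-u_0-aF(A^j)\|_Z\le2^{-j-1}.$$
Proposition \ref{step}, with $J$ large, gives a regular family $v^{j+1}$ such that
\begin{gather*}
\|v^{j+1}(0)-u_0\|_Z\le2^{-j},\qquad\|v^{j+1}(t)-v^j(t)\|_Y\le2^{-j-1}\eps\rho(t),\\
\int_0^T\|F(v^{j+1})-F(v^j)\|_Z\,dt\le C_*\|F(A^j)\|_Z+2^{-j}.
\end{gather*}
For $j\ge1$ we have $\|F(A^j)\|_Z\le2^{1-j}+2^{-j-1}$. So $v^j$ converges to some $u$ in $C(\Theta\times[t_0,T];Y)$ for each $t_0>0$. Also $F(v^j)\to F(u)$ in $L^1(0,T;Z)$, and $v^j(0)\to u_0$ in $Z$. Passing to the limit in the integral equation for $v^j$ gives \eqref{int} in $Z$, whence $u_\theta\in C([0,T];Z)$. On each interval $[t_0,T]$, $u_\theta$ is a bounded mild solution, so it is classical.
\end{proof}

If $a=1$ and $\alpha\le2/N$, small data can blow up, so we must steer the solution onto a stable manifold. The construction of this manifold is the classical one of Lyapunov and Perron; compare \cite{Wa}. Let $E$ be the span of the $\partial^\nu G_1$, $|\nu|\le k$. The matrix of their moments of order $\le k$ is triangular and invertible. Hence there is a bounded projection $\Pi:Y\to E$ such that $f-\Pi f$ has vanishing moments of order $\le k$.

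\begin{lem}\label{stable}
There is a continuous map $\Xi$ from a neighborhood of $0$ in $\ker\Pi$ to $E$, with $\Xi(0)=0$, such that the solution with initial value $q+\Xi(q)$ is global and satisfies $|u(t)|\le C\|q\|_Y\,\omega_{1+t}^{-\eta}$.
\end{lem}

\begin{proof}
Given $u$, let $c_\nu(\tau)$, $|\nu|\le k$, be the coefficients for which
$$f(\tau)=F(u(\tau))-\sum_\nu c_\nu(\tau)\partial^\nu G_{1+\tau}$$
has vanishing moments of order $\le k$. We solve
\begin{equation}\label{LP}
u(t)=e^{t\Delta}q+a\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau-a\sum_\nu\partial^\nu G_{1+t}\int_t^\infty c_\nu(\tau)\,d\tau
\end{equation}
among continuous functions with $|u(t)|\le M\omega_{1+t}^{-\eta}$. Put $\lambda(\tau)=M^p(1+\tau)^{-\alpha\eta/2}$, which is integrable on $(0,\infty)$. Then $|F(u(\tau))|\le\lambda(\tau)\omega_{1+\tau}^{-\eta}$. By scaling,
$$|c_\nu(\tau)|\le C\lambda(\tau)(1+\tau)^{\frac{N+|\nu|-\eta}2},\qquad|\partial^\nu G_{1+t}|\le C(1+t)^{\frac{\eta-N-|\nu|}2}\omega_{1+t}^{-\eta},$$
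and so $|f(\tau)|\le C\lambda(\tau)\omega_{1+\tau}^{-\eta}$. By \eqref{mom} and $\eta>N+k$, the right-hand side of \eqref{LP} is bounded by $C_1(\|q\|_Y+M^p)\omega_{1+t}^{-\eta}$. The same estimates give it a Lipschitz constant $CM^\alpha$.

Thus, for small $q$, there is a fixed point with $M=2C_1\|q\|_Y$, and it depends continuously on $q$. It solves \eqref{int} with initial value $q+\Xi(q)$, where $\Xi(q)=-a\sum_\nu\partial^\nu G_1\int_0^\infty c_\nu\,d\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}(i)]
It suffices to find one nonzero global solution with the stated properties and $\|u(t)\|_\infty\le\rho(t)$ for all $t>0$. Replacing $\rho$ by smaller and smaller multiples then gives infinitely many. (For Theorem \ref{thA} alone, take $\rho(t)=t^{-1/p}$ on $(0,1]$.)

Let $\Theta$ be the closed ball of small radius $\delta$ in $E$. Choose $q_0\in\ker\Pi$ with $0<\|q_0\|_Y\le\delta$, so small that $\|\Xi(q)\|_Y\le\delta/2$ whenever $\|q\|_Y\le2\|q_0\|_Y$. Let $v_\theta$ be the solution with initial value $q_0+\theta$. Apply Theorem \ref{approx}, taking first $T\le1$ and then $\eps$ small. We obtain
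$$u_\theta(T)=q_0+\theta+g_\theta,\qquad\|\Pi g_\theta\|_Y\le\delta/2,\qquad\|(I-\Pi)g_\theta\|_Y<\|q_0\|_Y,$$
with $g_\theta$ continuous in $\theta$. Put $q_\theta=q_0+(I-\Pi)g_\theta$. By Brouwer's theorem, the map $\theta\mapsto\Xi(q_\theta)-\Pi g_\theta$ has a fixed point in $\Theta$. For this value of $\theta$,
$$u_\theta(T)=q_\theta+\Xi(q_\theta)\ne0.$$
By Lemma \ref{stable}, $u_\theta$ extends globally, and it stays in $Y$ because it is bounded for $t\ge T$. Moreover $\|u_\theta(t)\|_\infty\le C\delta+\eps\rho(t)\le\rho(t)$ if $\delta$ and $\eps$ are small.

Finally, $F$ is odd, $W_J$ is even in $x_1$, and $\Pi$ and $\Xi$ commute with the coordinate reflections. So if $u_0$ is anti-symmetric, the whole construction can be carried out with anti-symmetric $q_0$, $\theta$ and amplitudes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(ii)]
Here $F(u)\in L^1(0,1;L^\infty)$. Letting $t_0\to0$ in Duhamel's formula from time $t_0$, we obtain \eqref{int}. So $u(t)-e^{t\Delta}u_0$ is bounded, which gives the necessary condition. The difference $w$ of two solutions is bounded and satisfies $\|w(t)\|_\infty\le p\int_0^t\rho^\alpha\|w\|_\infty\,d\tau$. Since $\rho^\alpha$ is integrable, $w=0$.
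\end{proof}

\section{Results in Lebesgue spaces}\label{secC}

In this section $a=1$. We use the following criterion of Weissler \cite{W81}. Let $|u(0)|\le z(0)\in L^1\cap L^\infty$ and $z(t)=e^{t\Delta}z(0)$. Then
\begin{equation}\label{W}
2^p\int_0^{t_1}\|z\|_\infty^\alpha\,dt\le1\quad\Longrightarrow\quad u\text{ exists on }[0,t_1]\text{ and }|u|\le2z.
\end{equation}
Indeed, the Picard iterates obey this bound, because $e^{(t-\tau)\Delta}z(\tau)^p\le\|z(\tau)\|_\infty^\alpha z(t)$.

Let $\alpha\ge2/N$, and define $\lambda_n>0$ by
$$\lambda_n^\alpha\int_0^1\|G_{t+1/n}\|_\infty^\alpha\,dt=2^{-2p}.$$
The integral diverges as $n\to\infty$, so $\lambda_n\to0$. Let $U_n$ be the solution with initial value $\lambda_nG_{1/n}$. By \eqref{W}, $\lambda_nG_{t+1/n}\le U_n(t)\le2\lambda_nG_{t+1/n}$ on $[0,1]$. Since $\int G_t^p=p^{-N/2}\|G_t\|_\infty^\alpha$, we may pass to a subsequence along which
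$$\lambda_n^{-1}\int_0^1\!\!\int U_n^p\,dx\,dt\to\beta\in(0,\infty).$$
Outside any neighborhood of $(t,x)=(0,0)$, the integral of $\lambda_n^{-1}U_n^p$ is $O(\lambda_n^\alpha)$. Hence \eqref{int} gives
\begin{equation}\label{ampl}
\lambda_n^{-1}U_n(t)\to(1+\beta)G_t\quad\text{in }L^1,\qquad0<t\le1.
\end{equation}
Thus $U_n$ multiplies its mass by $1+\beta$ almost instantly. We set $\vartheta=1/(1+\beta)<1$.

\begin{prop}\label{stepL1}
Let $v$ be a bounded solution on $[0,T]$ with $v(0)\in L^1\cap L^\infty$. Let $h$ be a finite linear combination of indicator functions of disjoint cubes. There are $w_n\in L^1\cap L^\infty$ such that, for large $n$, the solution $u_n$ with initial value $v(0)-h+w_n$ exists on $[0,T]$. Moreover, $u_n\to v$ in $C([t_0,T];L^1\cap L^\infty)$ for every $t_0>0$, and
$$\limsup\|w_n\|_1\le\vartheta\|h\|_1,\qquad\limsup\int_0^T\|F(u_n)-F(v)\|_1\,dt\le\|h\|_1.$$
\end{prop}

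\begin{proof}
Constants may depend on $v$ and $h$, but not on $n$ or $t_0$. In each cube on which $h=c\ne0$, take the points of a cubic lattice of mesh $(\lambda_n/(\vartheta|c|))^{1/N}$ that are at least one mesh away from the boundary. Call these points $x_j$, and let $\varsigma_j$ be the sign of $h(x_j)$. Their mutual distances are at least some $\ell_n\ge C^{-1}\lambda_n^{1/N}$. The measures $\mu_n=\lambda_n\sum\varsigma_j\delta_{x_j}$ converge weakly to $\vartheta h$, and their total variations tend to $\vartheta\|h\|_1$. Put
$$w_n=G_{1/n}\star\mu_n,\qquad g=v(0)-h,\qquad z_n(t)=e^{t\Delta}|g|+G_{t+1/n}\star|\mu_n|.$$

\emph{Step 1: a uniform bound.} Let $S_n(t,x)$ be the sum $G_{t+1/n}\star|\mu_n|(x)$ with the term of one point nearest to $x$ removed. For every other $j$ and every $y\in B(x_j,\ell_n/2)$ we have $|x-y|\le2|x-x_j|$, so $G_t(x-x_j)\le2^NG_{4t}(x-y)$ for all $t>0$. Averaging over these disjoint balls gives $S_n\le C\lambda_n\ell_n^{-N}\le C$. Therefore
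\begin{equation}\label{zn}
\|z_n(t)\|_\infty\le\lambda_n\|G_{t+1/n}\|_\infty+C.
\end{equation}
By the choice of $\lambda_n$, criterion \eqref{W} applies on an interval $[0,t_1]$, with $t_1\le\min(1,T)$ independent of $n$. On it, $|u_n|\le2z_n$. Since $z_n(t)$ is bounded in $L^1$, we also see that $z_n$ is bounded in $L^p((0,t_1)\times\Rd)$.

\emph{Step 2: the Gaussians hardly interact.} Let
$$\tilde u_n=\sum_j\varsigma_jU_n(t,\cdot-x_j),\qquad R_n=F(u_n)-\sum_j\varsigma_jU_n(t,\cdot-x_j)^p.$$
Then $|\tilde u_n|\le2z_n$, and
\begin{equation}\label{diff}
u_n(t)-\tilde u_n(t)=e^{t\Delta}g+\int_0^te^{(t-\tau)\Delta}R_n\,d\tau.
\end{equation}
Isolating the nearest point and using \eqref{F}, we find $|R_n|\le Cz_n^\alpha(|u_n-\tilde u_n|+S_n)$. Hence
$$\|R_n(t)\|_1\le C\big\|z_n^\alpha(|e^{t\Delta}g|+S_n)\big\|_1+C\|z_n(t)\|_\infty^\alpha\int_0^t\|R_n\|_1\,d\tau.$$
The function $|e^{t\Delta}g|+S_n(t)$ is bounded in $L^1\cap L^\infty$. By H\"older's inequality and Gronwall's lemma,
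\begin{equation}\label{Rn}
\int_0^{t_0}\|R_n\|_1\,dt\le Ct_0^{1/p},\qquad0<t_0<t_1.
\end{equation}

\emph{Step 3: convergence.} By \eqref{ampl}, $\tilde u_n(t_0)=\lambda_n^{-1}U_n(t_0)\star\mu_n\to e^{t_0\Delta}h$ in $L^1$. Also $\|v(t_0)-e^{t_0\Delta}v(0)\|_1\le Ct_0$. With \eqref{diff} and \eqref{Rn}, this gives
$$\limsup_n\|u_n(t_0)-v(t_0)\|_1\le Ct_0^{1/p}.$$
By \eqref{zn}, $|u_n|\le C$ on $[t_0,t_1]$ when $n$ is large. On this interval we therefore have
$$|u_n(t)-v(t)|\le Ce^{(t-t_0)\Delta}|u_n(t_0)-v(t_0)|.$$
Letting $n\to\infty$ and then $t_0\to0$, we conclude that $u_n\to v$ in $L^1\cap L^\infty$, locally uniformly on $(0,t_1]$. Continuous dependence extends both existence and convergence up to time $T$.

Finally, by \eqref{Rn} and the definition of $\beta$,
$$\limsup_n\int_0^{t_0}\|F(u_n)-F(v)\|_1\,dt\le\beta\vartheta\|h\|_1+Ct_0^{1/p},$$
while the integral over $[t_0,T]$ tends to $0$. Since $\beta\vartheta<1$, letting $t_0\to0$ completes the proof.
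\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(i)]
Let $\eps\in(0,T)$, and let $v^0$ be any bounded solution on $[0,T]$ with $v^0(0)\in L^1\cap L^\infty$. Given $v^j$, put $r_j=\|v^j(0)-u_0\|_1$, and choose a step function $h_j$ with $\|v^j(0)-u_0-h_j\|_1\le2^{-j}$. Proposition \ref{stepL1} gives a solution $v^{j+1}$ such that
$$r_{j+1}\le\vartheta r_j+3\cdot2^{-j},\qquad\int_0^T\|F(v^{j+1})-F(v^j)\|_1\,dt\le r_j+2^{1-j},$$
and $\|v^{j+1}-v^j\|_{L^1\cap L^\infty}\le2^{-j}\eps$ on $[2^{-j}\eps,T]$. Since $\vartheta<1$, we have $\sum r_j<\infty$. So $v^j(0)\to u_0$ in $L^1$, and $F(v^j)$ converges in $L^1((0,T)\times\Rd)$. As in the proof of Theorem \ref{approx}, $v^j$ converges to a solution $u\in C([0,T];L^1)$ of \eqref{int}. It satisfies $\|u(T)-v^0(T)\|_\infty\le2\eps$, so varying $v^0$ and $\eps$ gives infinitely many solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(ii)]
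Let $u_0=\phi\,|x|^{-\gamma}\in L^q$, where $2/\alpha<\gamma<N/q$ and $\phi\in C_c^\infty$ equals $1$ near $0$. The hypothesis implies $(N-2)\alpha>4$. Hence $\gamma<N/(\alpha+2)<(N-2)/2$, and $u_0\in H^1$.

Suppose that $u\in C([0,T];L^q)$ is a solution. We may take $T$ as small as we like. Following \cite{GK}, put
$$w(\tau,y)=(T-t)^{1/\alpha}u(t,\sqrt{T-t}\,y),\qquad\tau=\log\frac T{T-t}\in[0,\infty),$$
so that $w_\tau=\Delta w-\frac y2\cdot\nabla w-\frac w\alpha+F(w)$. From now on, norms and scalar products refer to the probability measure $G_1(y)\,dy$. Since $q\ge p+1$, the function $w$ is continuous in $L^{p+1}$ up to $\tau=0$. For $\tau>0$, the energy
$$\mathcal E(w)=\tfrac12\|\nabla w\|_2^2+\tfrac1{2\alpha}\|w\|_2^2-\tfrac1{p+1}\|w\|_{p+1}^{p+1}$$
is nonincreasing, and
$$\tfrac12\tfrac d{d\tau}\|w\|_2^2=-2\mathcal E(w)+\tfrac\alpha{\alpha+2}\|w\|_{p+1}^{p+1}\ge-2\mathcal E(w)+\tfrac\alpha{\alpha+2}\|w\|_2^{p+1}.$$
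As $w$ is global, it follows that $\mathcal E(w(\tau))\ge0$ for all $\tau>0$.

On the other hand, $w(0)=\lambda\,\phi(\sqrt Ty)|y|^{-\gamma}$, where $\lambda=T^{1/\alpha-\gamma/2}\to\infty$ as $T\to0$. So $\mathcal E(w(0))\le C\lambda^2-c\lambda^{p+1}<0$ for small $T$. As $\tau\to0$,
\begin{align*}
\tfrac d{d\tau}\|w-w(0)\|_2^2&=-2\langle\nabla w,\nabla w-\nabla w(0)\rangle+2\langle F(w)-\tfrac w\alpha,\,w-w(0)\rangle\\
&\le\|\nabla w(0)\|_2^2-\|\nabla w\|_2^2+o(1).
\end{align*}
The function $\|w-w(0)\|_2^2$ is nonnegative and tends to $0$, so its derivative cannot be negative for all small $\tau$. Therefore $\liminf_{\tau\to0}\|\nabla w(\tau)\|_2\le\|\nabla w(0)\|_2$. It follows that $\liminf_{\tau\to0}\mathcal E(w(\tau))\le\mathcal E(w(0))<0$, a contradiction.
\end{proof}

\end{document}
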